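\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\CH}{\mathcal H}
\newcommand{\CL}{\mathcal L}
\newcommand{\CB}{\mathcal B}
\newcommand{\CE}{\mathcal E}
\newcommand{\dv}{\,{\rm d}v}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Div}{Div}

\begin{document}

\title[The Vlasov-Poisson-Fokker-Planck system with large force and source]
{Time-periodic and stationary solutions to the Vlasov-Poisson-Fokker-Planck system
with large force and source in $\mathbb R^3$}
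\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Vlasov-Poisson-Fokker-Planck system in $\R^3$ with a neutralizing background, driven by an external force $E(t,x)$ and a nonnegative source $S(t,x,v)$. Both may be arbitrarily large, and $E$ need not be a gradient. First, if $E$ and $S$ are time-periodic, we construct a renormalized solution with the same period and finite free energy relative to the global Maxwellian. Second, if $E$ and $S$ do not depend on time, we construct a bounded stationary solution which tends to the Maxwellian at spatial infinity and is smooth when the data are smooth. The main step is an a priori bound on the free energy that holds far from equilibrium.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem and background}
The Vlasov-Poisson-Fokker-Planck (VPFP) system describes charged particles which repel each other and collide with a heat bath. It is a basic model for plasmas and semiconductors. We consider it in the whole space, with a uniform background of opposite charge, a given force $E=E(t,x)$ and a given source $S=S(t,x,v)\ge0$:
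\begin{equation}\label{vpfp}
\left\{\begin{aligned}
&\partial_tF+v\cdot\nabla_xF+(E+K)\cdot\nabla_vF=\CL F+S,\qquad \CL F:=\nabla_v\cdot(\nabla_vF+vF),\\
&K=-\nabla_x\phi,\qquad -\Delta_x\phi=\rho-1,\qquad \rho=\int_{\R^3}F\dv .
\end{aligned}\right.
\end{equation}
Here $F=F(t,x,v)\ge0$ and $x,v\in\R^3$. The state at spatial infinity is the Maxwellian $M=(2\pi)^{-3/2}e^{-|v|^2/2}$. We ask whether periodic driving of any strength sustains a periodic state, and whether steady driving of any strength sustains a steady one.

For the Cauchy problem with finite mass, global solutions were obtained by Degond \cite{De} in low dimensions, by DiPerna and Lions \cite{DL88} in the renormalized sense, and by Bouchut \cite{Bou} in the smooth class in $\R^3$. Convergence to equilibrium was studied by Bouchut and Dolbeault \cite{BD} under confinement and by Hwang and Jang \cite{HJ} near $M$. When $E$ is a time-independent gradient and $S=0$, there are large stationary solutions of the form $\rho(x)M(v)$, which are found by solving an elliptic equation \cite{Dr,GSZ,Do}. A rotational force or a source produces a current, and this reduction is then lost.

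Time-periodic problems for kinetic equations in the whole space have been treated by perturbation of a Maxwellian. For the Boltzmann equation we refer to Ukai \cite{Uk}, Duan, Ukai, Yang and Zhao \cite{DUYZ}, and the recent papers \cite{DN,LLZZ}; the Vlasov-Poisson-Boltzmann system is considered in \cite{DNY}. Two works are closest to the present one. Duan and Liu \cite{DLi} constructed stable time-periodic solutions of the VPFP system in $\R^3$ driven by a small periodic variation of the background. Duan, Li, Ni and Zhang \cite{DLNZ} treated a general force and source together, for the linear equation obtained by dropping $K$ from \eqref{vpfp}. They proved existence and stability of periodic and stationary solutions when $E$ and $S$ are small in $\dot B^{-3/2}_{2,\infty}\cap\dot H^N$.

Results for large driving are known in other settings. Examples are the compressible Navier-Stokes equations in bounded domains \cite{FMPS}, and collisionless plasmas in bounded domains with prescribed inflow \cite{Po,Bos}. To our knowledge, neither time-periodic solutions nor current-carrying stationary solutions of \eqref{vpfp} have been constructed without a smallness assumption. We construct both.

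\subsection{Main results}
Let $\T=\R/T\mathbb Z$ and $w(v)=e^{-\jv}$, where $\jv=(1+|v|^2)^{1/2}$. The only assumption on the $T$-periodic data is
\begin{equation}\label{hyp}
S\ge0,\qquad |E(t,x)|^2+\frac{S(t,x,v)}{w(v)}\le\zeta(t,x),\qquad
\|\zeta\|:=\|\zeta\|_{L^\infty(\T;L^1\cap L^\infty\cap H^1)}<\infty .
\end{equation}
Put $h=F/M$. The current, the entropy density, the dissipation density and the free energy are
\begin{equation*}
j=\int vF\dv,\quad H=\int(F\log h-F+M)\dv,\quad D=4\int|\nabla_v\sqrt h|^2M\dv,\quad
\CH(t)=\int\Big(H+\frac12|K|^2\Big){\rm d}x .
\end{equation*}
We use the notion of solution of \cite{DL88}, which is the usual one when the free energy is finite.

\begin{defn}
A $T$-periodic pair $(F,K)$ with $F\ge0$, $\CH\in L^\infty(\T)$ and $D\in L^1(\T\times\R^3)$ is a renormalized solution of \eqref{vpfp} if, in the sense of distributions, $\nabla\times K=0$, $\nabla\cdot K=\rho-1$, $\partial_t\rho+\nabla\cdot j=\int S\dv$, and
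\begin{equation}\label{ren}
\big(\partial_t+v\cdot\nabla_x+(E+K-v)\cdot\nabla_v-\Delta_v\big)\beta(F)=\beta'(F)(3F+S)-\beta''(F)|\nabla_vF|^2
\end{equation}
for every $\beta\in C^2([0,\infty))$ such that $\beta'$ has compact support.
\end{defn}

\begin{thm}[Existence of time-periodic solutions]\label{T1}
Let $T>0$, and let $E$ and $S$ satisfy \eqref{hyp}. Then \eqref{vpfp} has a $T$-periodic renormalized solution, and
\begin{equation}\label{mainbd}
\|\CH\|_{L^\infty(\T)}+\int_0^T\!\!\int_{\R^3}\big(D+\rho^{7/6}\one_{\rho>3}\big)\,{\rm d}x\dt\le C(T,\|\zeta\|).
\end{equation}
\end{thm}

\begin{rem}
Every force in $L^\infty(\T;H^1\cap L^\infty)$ is admissible. This includes the forces of \cite{DLNZ}, with arbitrary amplitude. A periodic background $n_b(t,x)$ with $n_b-1\in L^\infty(\T;L^{6/5}\cap L^\infty)$ amounts to adding $-\nabla\Delta^{-1}(n_b-1)$ to $E$. Hence the existence result of \cite{DLi} also extends to arbitrary amplitude. The sign of $S$ is imposed to keep $F$ nonnegative.
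\end{rem}

For stationary data we obtain full regularity as well.

\begin{thm}[Existence and regularity of stationary solutions]\label{T2}
Let $E$ and $S$ be independent of $t$ and satisfy \eqref{hyp}. Then \eqref{vpfp} has a stationary distributional solution $F\ge0$ with $\CH+\int D\,{\rm d}x\le C(\|\zeta\|)$ and the following properties:
\begin{itemize}
\item $\jv^kF$ is bounded and H\"older continuous for every $k$, and $K\in C^1_b(\R^3)$;
\item $\sup_v|F(x,v)-M(v)|+|K(x)|\to0$ as $|x|\to\infty$;
\item if all derivatives of $E$ and $S$ are bounded, then $F$ and $K$ are $C^\infty$.
\end{itemize}
\end{thm}

\begin{rem}
In contrast with the small-data theory, we claim neither uniqueness nor stability. We also do not know whether the solutions of Theorem \ref{T1} are smooth for smooth time-dependent data.
\end{rem}

\subsection{The strategies in the proofs}
Suppose that a periodic solution satisfies $\CH\le R$, with $R$ large. The free energy identity gives $\iint D\lesssim R^{1/2}$. We shall deduce that $\CH\lesssim R^{71/72}$, and Leray-Schauder degree theory then yields existence. The difficulty is that $D$ vanishes on every local Maxwellian $\rho(x)M$. Near equilibrium one recovers $\rho$ and $K$ by a hypocoercive cross term, as in \cite{HJ,DLi,DMS}, which here means testing the momentum equation with $K$. For large solutions this fails for two reasons: the stress is only integrable while $\nabla K$ is unbounded, and the gain $\int\rho|K|^2$ degenerates in vacuum.

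We split $F$ into a dense part, with density $\mu$, and a part with bounded density, and argue in four steps.
\begin{enumerate}
\item The Coulomb force of $\mu$ on itself is the divergence of a stress with a sign. Serre's compensated integrability \cite{S18,S19} then bounds $\mu$ in $L^{7/6}$ by a power of $R$.
\item The electric flux out of a dense region equals the excess charge inside, so the particles at its edge are pushed outward. We turn this form of Earnshaw's principle into the estimate $\iint\mu\lesssim R^{1/2+\delta}$, with $\delta$ small. The multiplier is nonlinear in both $F$ and $K$, and switches off where $|K|^2\gg F/M$. This is the key step.
\item An interaction Morawetz functional, modelled on that of \cite{CKSTT}, bounds the Coulomb energy of $\mu$ by a power of $R$ less than one.
\item For the bounded part the multiplier $K$ can be used. The inequality $\|K\|_{L^2}\lesssim\|\rho K\|_{L^2}$ takes care of the vacuum.
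\end{enumerate}
In the stationary case, compensated integrability gives $\mu\in L^{3/2}$ and $K\in L^3$, which is exactly critical. We pass this threshold by an iteration over the level sets of $F$, using again that each level set repels itself.

\subsection{Outline of this paper}
Section \ref{s2} collects notation and tools. The a priori estimate is proved in Section \ref{s3} for an approximate problem on a large torus. In Section \ref{s4} we solve that problem and prove Theorem \ref{T1}. Theorem \ref{T2} is proved in Section \ref{s5}.

\section{Preliminaries}\label{s2}

\subsection{Notations}
Let $\Omega=(\R/L\mathbb Z)^3$ with $L\ge1$. On $\Omega$, $|x-y|$ is the distance, $\bar f$ is the mean of $f$, $\|\cdot\|_r$ is the $L^r$ norm, and
\[
K[f]:=\nabla\Delta^{-1}(f-\bar f).
\]
We write $\nabla=\nabla_x$, and $\iint$ for the integral over $\T\times\Omega$. Constants in $\lesssim$ may depend on $T$ and $\|\zeta\|$, but never on $L$. By scaling, the Calder\'on-Zygmund, Sobolev and Gagliardo-Nirenberg inequalities for functions of mean zero hold uniformly in $L$. In particular, if $K[f]=-\nabla\psi$ and $\bar\psi=0$, then
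\begin{equation}\label{GN}
\|\psi\|_\infty\lesssim\|K[f]\|_2^{\frac45}\|f\|_\infty^{\frac15},\qquad
\|K[f]\|_\infty\lesssim\|K[f]\|_2^{\frac25}\|f\|_\infty^{\frac35},\qquad
\|K[f]\|_\infty\lesssim\|f\|_2^{\frac23}\|f\|_\infty^{\frac13}.
\end{equation}
We fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,3]$ and $\chi=1$ on $[4,\infty)$. Since $\chi\ge0$ and $\chi''$ is bounded, $(\chi')^2\lesssim\chi$.

\subsection{Some properties of $\CL$}
Let $P=\int v\otimes vF\dv$ and $u=\sqrt h-\sqrt\rho$.

\begin{lem}
For a smooth, positive and rapidly decaying $F=F(v)$,
\begin{gather}
\int u^2M\dv\le\min\{2\rho,D\},\qquad \int\big(\jv^2u^2+|\nabla_vu|^2\big)M\dv\lesssim D,\label{v1}\\
|j|\le\sqrt{\rho D},\qquad |P-\rho I|\lesssim D+\sqrt{\rho D},\qquad \int|\nabla_vF|\dv\lesssim\sqrt{\rho(\rho+D)},\label{v2}\\
0\le H-(\rho\log\rho-\rho+1)\le D/2.\label{v3}
\end{gather}
\end{lem}

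\begin{proof}
With $a=\int\sqrt hM\dv\le\sqrt\rho$ we have $\int u^2M\dv=2\rho-2a\sqrt\rho\le2(\rho-a^2)$. So \eqref{v1} follows from the Gaussian Poincar\'e inequality and $\int|v|^2u^2M\lesssim\int(u^2+|\nabla_vu|^2)M$. For \eqref{v2}, use $j=\int M\nabla_vh\dv$, $h-\rho=u^2+2\sqrt\rho\,u$ and $\nabla_vF=M\nabla_vh-vF$. Finally, \eqref{v3} consists of Jensen's inequality and the Gaussian logarithmic Sobolev inequality.
\end{proof}

\subsection{Estimates of the electric field}

\begin{lem}\label{PL}
If $f$ is smooth on $\Omega$ and $\bar f\ge1/2$, then $\|K[f]\|_2\lesssim\|fK[f]\|_2$.
\end{lem}

\begin{proof}
Write $K=K[f]$. Multiplying $\Delta K=\nabla f$ by $|K|^2K$ gives $\int|K|^2|\nabla K|^2\lesssim\int|f||K|^2|\nabla K|$. Hence $\int|K|^2|\nabla K|^2\lesssim\int f^2|K|^2$. It remains to note that $\frac12\le\bar f=f-\nabla\cdot K$.
\end{proof}

The next representation goes back to Irving and Kirkwood \cite{IK}. Its use for repulsive Vlasov equations is due to Serre \cite{S19}. Let $g(r)=(1-\chi(16r/L))/(4\pi r)$. This function is nonincreasing, equals $1/(4\pi r)$ for $r\le L/8$, and vanishes for $r\ge L/4$.

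\begin{lem}\label{stress}
Let $\mu\ge0$ be continuous on $\Omega$, with mass $m$. There is a bounded, symmetric, nonnegative matrix field $\Theta[\mu]$ such that $|\mu K[\mu]+\Div\Theta[\mu]|\lesssim mL^{-2}\mu$ and, for Lipschitz $b$,
\begin{gather}
\int_\Omega\Theta[\mu]:\nabla b=\frac12\int_{\Omega^2}|g'(|x-y|)|\,\frac{x-y}{|x-y|}\cdot\big(b(x)-b(y)\big)\mu(x)\mu(y),\label{IK}\\
\|\Theta[\mu]\|_1\lesssim\int_{\Omega^2}\frac{\mu(x)\mu(y)}{|x-y|}\sim\|K[\mu]\|_2^2+\frac{m^2}L.\label{IK2}
\end{gather}
\end{lem}

\begin{proof}
The Green function of $\Omega$ differs from $g(|x|)$ by a function of size $O(L^{-1})$ with gradient $O(L^{-2})$. Put
\[
\Theta[\mu](x)=\frac12\int_0^1\!\!\int|g'(|z|)|\frac{z\otimes z}{|z|}\,\mu(x+(1-\tau)z)\,\mu(x-\tau z)\,{\rm d}z\,{\rm d}\tau .
\]
The fundamental theorem of calculus gives \eqref{IK}, whose right-hand side equals $-\int\mu\,(\nabla g*\mu)\cdot b$ by symmetry. The remaining assertions follow at once.
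\end{proof}

\subsection{Compensated integrability and velocity averaging}
Serre \cite{S18} proved that
\[
\int_{\R^d}(\det\mathbb A)^{\frac1{d-1}}\le C_d\|\Div\mathbb A\|_{L^1}^{\frac d{d-1}}
\]
for every bounded, compactly supported field $\mathbb A$ of symmetric nonnegative $d\times d$ matrices. Multiplying a periodic field by a cutoff with bounded gradient gives the following form.

\begin{lem}\label{CI}
Let $\mathcal O=\Omega$ and $d=3$, or $\mathcal O=\T\times\Omega$ and $d=4$. For every bounded, symmetric $\mathbb A\ge0$ on $\mathcal O$,
\[
\int_{\mathcal O}(\det\mathbb A)^{\frac1{d-1}}\lesssim\big(\|\mathbb A\|_{L^1(\mathcal O)}+\|\Div\mathbb A\|_{L^1(\mathcal O)}\big)^{\frac d{d-1}}.
\]
\end{lem}

\begin{lem}[\cite{DLM}]\label{avg}
Let $f_k$ be bounded in $L^\infty_{\rm loc}$, and let $(\partial_t+v\cdot\nabla)f_k=a_k+\nabla_v\cdot b_k$ with $a_k,b_k$ bounded in $L^1_{\rm loc}$. Then $\int f_k\psi\dv$ is relatively compact in $L^1_{\rm loc}$ for every $\psi\in C_c^\infty(\R^3)$.
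\end{lem}

\section{A priori estimates of time-periodic solutions}\label{s3}

\subsection{The approximate problem}
In this section $E$ and $S$ are smooth and satisfy \eqref{hyp} on $\T\times\Omega$. Fix a smooth nondecreasing $\lambda$ with $\lambda(r)=0$ for $r\le0$ and $\lambda(r)=r$ for $r\ge1$. Put $n=\exp(L^4)$ and consider
\begin{equation}\label{app}
\left\{\begin{aligned}
&\partial_tF+v\cdot\nabla F+(E+K)\cdot\nabla_vF=\CL F+\Sigma,\qquad K=K[\rho]=-\nabla\phi,\quad\bar\phi=0,\\
&\Sigma=S+L^{-1}(M-F)-\Lambda,\qquad \Lambda=\Lambda(F)=F\,\lambda(F/w-n).
\end{aligned}\right.
\end{equation}
We call a $T$-periodic solution \emph{regular} if it is smooth, all its derivatives decay faster than any power of $|v|$, and $F\ge cM^2$ for some $c>0$. These properties justify all integrations by parts below.

\begin{prop}\label{apriori}
There is $R=R(T,\|\zeta\|)$ such that, for $L\ge R^4$, every regular solution of \eqref{app} with $\sup_t\CH\le R$ satisfies $\sup_t\CH\le R/2$.
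\end{prop}

For the rest of this section $R$ is large, $L\ge R^4$, and $F$ is a regular solution with $\sup_t\CH\le R$. All constants are independent of $R$. We fix
\[
\ep=10^{-4},\qquad\delta=56\ep .
\]

\subsection{Estimates of the dissipation}

\begin{lem}\label{Lfree}
We have $|\bar\rho-1|\lesssim L^{-2}$ and
\begin{equation}\label{free}
\sup_t\frac{{\rm d}\CH}{{\rm d}t}\lesssim R^{\frac12},\qquad \iint(D+\zeta\rho)\lesssim R^{\frac12},\qquad \iint\!\!\int\jv\Lambda\dv\lesssim L^{-1}.
\end{equation}
\end{lem}

\begin{proof}
Multiplying \eqref{app} by $\log h+\phi$ gives
\begin{equation}\label{fid}
\frac{{\rm d}\CH}{{\rm d}t}+\int_\Omega D=\int_\Omega E\cdot j+\int_\Omega\!\int\Sigma\,(\log h+\phi)\dv .
\end{equation}
The term $L^{-1}(M-F)$ contributes $L^{-1}\big(\int_\Omega\int(M-F)\log h\dv-\|K\|_2^2\big)\le0$. Next, $E\cdot j\le\frac12D+\frac12\zeta\rho$. Since $\log h\le F/w+\log^+(w/M)$, we have $\int S\log h\dv\lesssim\zeta(1+\rho)$. Jensen's inequality gives $\bar\rho\le3/2$, and so
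\[
\int_\Omega\zeta\rho=\int_\Omega(\bar\rho\,\zeta-K\cdot\nabla\zeta)\lesssim R^{\frac12},\qquad
\int_\Omega\zeta|\phi|\lesssim\|\zeta\|_{6/5}\|K\|_2\lesssim R^{\frac12}.
\]
Since $\Delta\phi\le3/2$, the mean value inequality on unit balls gives $\phi\ge-C(1+\|\phi\|_6)\ge-CR^{1/2}$. Where $\Lambda\ne0$ we have $F\ge nw$, and therefore
\begin{equation}\label{sign}
\log h+\min\{\phi,0\}\ge\tfrac12L^4+\tfrac14|v|^2\gtrsim L^2\jv .
\end{equation}
These bounds and periodicity yield \eqref{free}. Finally, $q=L^3(\bar\rho-1)$ is a periodic solution of $\dot q+q/L=\int_\Omega\int(S-\Lambda)\dv$, so $|q|\lesssim L$.
\end{proof}

\subsection{Decomposition of the solution}
Let $\omega=1+|v|^2/16$ and $\sigma=(\log h)/\omega$. Define
\[
G=\chi(\sigma)F,\qquad F^\flat=F-G,\qquad\text{so that}\qquad 0\le F^\flat\le Me^{4\omega}\lesssim e^{-|v|^2/4}.
\]
The moments of $G$ against $1,v,v\otimes v$ are denoted by $\mu,J,Q$, and those of $F^\flat$ by $\rho^\flat,j^\flat,P^\flat$. Put
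\[
K^\flat=K[\rho^\flat],\quad m(t)=\int_\Omega\mu,\quad D_*=D+\rho\one_{\rho>4},\quad Y(t)=1+\int_\Omega\Big(D_*+\int\jv\Lambda\dv\Big).
\]

\begin{lem}\label{Lsplit}
We have
\begin{gather}
\int\jv^2F\one_{\sigma\ge3}\dv\lesssim\min\{D_*,H\},\qquad |j^\flat|^2\lesssim\min\{D_*,H\},\qquad|P^\flat-\rho^\flat I|^2\lesssim D_*,\label{sp1}\\
\|K[\mu]\|_2^2\lesssim R+m^{\frac53},\qquad\|K^\flat\|_\infty\lesssim R^{\frac15}+m^{\frac13}.\label{sp2}
\end{gather}
Moreover,
\begin{equation}\label{mom}
\partial_t\mu+\nabla\cdot J=N_0,\qquad\partial_tJ+\Div Q=\mu K+N_1,\qquad\|N_0\|_1+\|N_1\|_1\lesssim(Rm)^{\frac12}+Y.
\end{equation}
\end{lem}

\begin{proof}
Where $\sigma\ge3$ we have $F\log h-F+M\ge2\omega F$, and also $h\le4u^2$ if $\rho\le4$. In general $h\le2\rho+2u^2$. With \eqref{v1} this proves the first bound in \eqref{sp1}. The moments of $F^\flat$ are bounded, and for $\rho\le4$ both $|j^\flat|$ and $|P^\flat-\rho^\flat I|$ are $O(\sqrt D+D)$ by \eqref{v2}. So their squares are $O(D_*)$. Also
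\[
|j^\flat|^2\lesssim\int\big(\sqrt{F^\flat}-\sqrt M\big)^2\dv\lesssim\int\big(\sqrt F-\sqrt M\big)^2\dv+\mu\lesssim H .
\]

If $K^\flat=-\nabla\phi^\flat$ with $\phi^\flat$ of mean zero, then by \eqref{GN}
\[
\|K[\mu]\|_2^2+\|K^\flat\|_2^2=\|K\|_2^2-2\int_\Omega\mu\phi^\flat\le2R+Cm\|K^\flat\|_2^{4/5}.
\]
Hence the left-hand side is $O(R+m^{5/3})$, and \eqref{sp2} follows from \eqref{GN}.

For \eqref{mom}, regard $G$ as a function of $(F,v)$. Its derivative in $F$ is $\pi=\chi(\sigma)+\chi'(\sigma)/\omega$, and
\[
\pi\nabla_vF=\nabla_vG-F\chi'(\sigma)(1-\sigma/8)\,v/\omega .
\]
Multiply \eqref{app} by $\psi\pi$, with $\psi=1$ or $v_i$, and integrate in $v$. Apart from $\mu K$, the force terms are bounded by a constant times
\[
|E|\mu+(|E|+|K|)\int F\chi'(\sigma)\dv\lesssim\mu+(|E|+|K|)\mu^{\frac12},
\]
because $(\chi')^2\lesssim\chi$ and $\int F\one_{\sigma\le4}\dv\lesssim1$. Since $|\nabla_v(\psi\pi)|\lesssim\one_{\sigma\ge3}(1+|\nabla_vh|/h)$, we have
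\[
\Big|\int\psi\pi\,\CL F\dv\Big|=\Big|\int M\nabla_vh\cdot\nabla_v(\psi\pi)\dv\Big|\lesssim D_* .
\]
The contribution of $\Sigma$ is $O(\zeta+D_*+\int\jv\Lambda\dv)$. Integrating in $x$ gives \eqref{mom}.
\end{proof}

By Lemma \ref{stress}, the momentum equation in \eqref{mom} can be written as
\begin{equation}\label{mom2}
\partial_tJ+\Div(Q+\Theta[\mu])=N_2,\qquad\|N_2\|_1\lesssim(Rm)^{\frac12}+Y+m\|K^\flat\|_\infty .
\end{equation}

\begin{lem}\label{L76}
We have $\iint\big(\rho^{7/6}\one_{\rho\ge3}+\mu^{7/6}\big)\lesssim R^2$.
\end{lem}

\begin{proof}
By \eqref{v3}, \eqref{free} and \eqref{sp1}, $\sup_tm+\int_\T Y\lesssim R$. Therefore the nonnegative tensor
\[
\mathbb A=\begin{pmatrix}\mu&J^{\mathsf T}\\J&Q+\Theta[\mu]\end{pmatrix}
\]
and its space-time divergence have $L^1$ norms $O(R^{5/3})$. Lemma \ref{CI} gives $\iint(\det\mathbb A)^{1/3}\lesssim R^{20/9}$.

Choose $C_0\ge4$ with $\rho^\flat\le C_0/2$. Where $\rho\ge C_0$ we have $\mu\ge\rho/2$. By \eqref{v2}, the mass of $F$ in any slab of width $r$ in $\R^3_v$ is at most $Cr\sqrt{\rho(\rho+D)}$. Taking $r^2=c\rho/(\rho+D)$, we see that $G$ has mass at least $\rho/4$ outside every such slab. Thus
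\[
Q-\frac{J\otimes J}\mu\gtrsim\frac{\rho^2}{\rho+D}\,I,\qquad(\det\mathbb A)^{\frac13}\gtrsim\frac{\rho^{7/3}}{\rho+D}.
\]
Since $\iint(\rho+D)\one_{\rho\ge C_0}\lesssim R$, the Cauchy-Schwarz inequality gives $\iint\rho^{7/6}\one_{\rho\ge C_0}\lesssim R^2$. Where $\rho<C_0$ the integrand of the lemma is $O(H)$.
\end{proof}

\subsection{Estimates of the dense part}

\begin{lem}\label{Lmass}
We have $\iint\rho^{1+\ep}\one_{\rho>4}+\int_\T Y\dt\lesssim R^{\frac12+\delta}$.
\end{lem}

\begin{proof}
Put $p=1+\ep$, $p'=1+1/\ep$, $A=R^{2\ep}$, and
\[
\beta(h)=\chi(h)^2h^\ep,\qquad\vartheta(h,K)=\frac{Ah}{Ah+|K|^2},\qquad b(h,K)=\beta(h)\,\vartheta(h,K)\,K .
\]
Define $y=\chi(\rho)\rho^{\frac12+\ep}\sqrt D+D$ and
\[
X=\iint\rho\beta(\rho),\qquad X'=\iint\rho\beta(\rho)\big(1-\vartheta(\rho,K)\big),\qquad Z=R^{\frac12}+R^{\frac14+24\ep}X^{\frac12}.
\]
It suffices to prove $X\lesssim A^2Z$, for then $X\lesssim R^{\frac12+56\ep}$. Splitting at $\rho=R^{24}$ and using Lemma \ref{L76}, we get $\iint\chi(\rho)^2\rho^{1+3\ep}\lesssim R^{48\ep}X+1$. By H\"older's inequality, $|j|\le\sqrt{\rho D}$ and \eqref{free}, it follows that
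\begin{equation}\label{Z}
\iint y+\|j\one_{\rho>4}\|_{L^{1/(1-\ep)}(\T\times\Omega)}\lesssim Z\lesssim R^2 .
\end{equation}

\emph{Step 1. Replacing $h$ by $\rho$.} Say that $\gamma$ has order $a\in[0,p]$ if $\gamma(h)=\chi(h)^2\gamma_0(h)$ with $|h^i\gamma_0^{(i)}(h)|\lesssim h^a$ for $i\le2$ and $h\ge1$. We claim that in this case
\begin{equation}\label{rep}
\int_{|v|\le1}|\gamma(h)-\gamma(\rho)|\dv\lesssim(1+\rho)^{a-p}\,y .
\end{equation}
Indeed,
\[
|\gamma(h)-\gamma(\rho)|\lesssim\chi(\rho)\rho^{a-\frac12}|u|+(1+\rho)^{a-1}u^2+(1+\rho)^{a-p}|u|^{2p}.
\]
This follows from Taylor's formula in the variable $\sqrt h$ if $|u|\le\frac12(1+\sqrt\rho)$, and from $|\gamma(h)|+|\gamma(\rho)|\lesssim|u|^{2a}$ otherwise. By \eqref{v1} and the Sobolev inequality on the unit ball,
\[
\int_{|v|\le1}u^2\dv\lesssim\min\{\rho,D\},\qquad\int_{|v|\le1}|u|^{2p}\dv\lesssim\min\{\rho,D\}^{1-\frac\ep2}D^{\frac{3\ep}2}\le\rho^\ep\min\{D,\sqrt{\rho D}\}.
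\]
Considering $\rho\le4$ and $\rho>4$ separately, we obtain \eqref{rep}.

Note that $h\partial_h\vartheta=\vartheta(1-\vartheta)$, $\vartheta|K|^2=Ah(1-\vartheta)$ and $|K||\partial_K\vartheta|\le2(1-\vartheta)$. Hence, uniformly in $K$ and $A$, the functions $\partial_Kb$, $A^{-1/2}b$ and $A^{-1}K\otimes b$ have orders $\ep$, $\frac12+\ep$ and $p$ respectively. Let
\[
\varpi=\int_{|v|\le1}|\partial_Kb(h,K)-\partial_Kb(\rho,K)|\dv .
\]
Then $\varpi\lesssim y/(1+\rho)$ by \eqref{rep}, and $\varpi\lesssim(1+\rho)^\ep$ by Jensen's inequality. Consequently,
\begin{equation}\label{varpi}
\iint\varpi^s\lesssim Z,\qquad\iint\big[\beta(\rho)(1-\vartheta(\rho,K))\big]^s\le X'\qquad(1\le s\le p').
\end{equation}

\emph{Step 2. The identity.} The equation for $h$ is
\[
(\partial_t+v\cdot\nabla)h+(E+K)\cdot(\nabla_vh-vh)=\Delta_vh-v\cdot\nabla_vh+\Sigma/M .
\]
Take a smooth radial $\varphi(v)\ge0$, supported in the unit ball, with $\int\varphi\,v\otimes v\dv=I$. Multiply the equation by $\varphi\,v\cdot\partial_hb(h,K)$ and integrate over $\T\times\Omega\times\R^3$. With summation over repeated indices, we find
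\begin{equation}\label{key}
\iint\!\!\int\varphi\Big\{v_iv_k\,\partial_{K_l}b_i\,\partial_{x_k}K_l+(K\cdot v)(v\cdot h\partial_hb)\Big\}\dv=-I_1-I_2-I_3-I_4,
\end{equation}
where
\begin{align*}
I_1&=\iint\!\!\int\big\{(K\cdot\nabla_v)(\varphi v)+\CL(\varphi v)\big\}\cdot b\dv,&
I_2&=\iint\!\!\int\varphi\,v_i\,\partial_{K_l}b_i\,\partial_tK_l\dv,\\
I_3&=\iint\!\!\int\big\{(E\cdot\nabla_v)(\varphi v)\cdot b+\varphi\,(E\cdot v)(v\cdot h\partial_hb)\big\}\dv,&
I_4&=\iint\!\!\int\varphi\,v\cdot\Big\{\frac\Sigma M\partial_hb-|\nabla_vh|^2\partial_h^2b\Big\}\dv .
\end{align*}

\emph{Step 3. The left-hand side.} Since $\chi$ and $\vartheta$ are nondecreasing in $h$, we have $(K\cdot v)(v\cdot h\partial_hb)\ge\ep(K\cdot v)(v\cdot b)$. We now replace $h$ by $\rho$, and use that $\nabla\cdot K=\rho-\bar\rho\ge\rho/2$ where $\beta(\rho)\ne0$. The left-hand side of \eqref{key} is then at least
\[
\tfrac12(X-X')+\ep AX'-CAZ-C\iint\big\{\beta(\rho)(1-\vartheta(\rho,K))+\varpi\big\}|\nabla K| .
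\]
Write $K=K[\min\{\rho,4\}-1]+K[(\rho-4)_+]$. By the Calder\'on-Zygmund inequality and \eqref{v3}, the gradient of the first part is $O(R^{1/p'})=O(R^\ep)$ in $L^{p'}(\T\times\Omega)$. The gradient of the second part is $O(X^{1/p})$ in $L^p(\T\times\Omega)$. By \eqref{varpi} and $Z\ge1$, the last integral is at most $CR^\ep(X'+Z)+CX^{1/p}(X'+Z)^{1/p'}$. For large $R$ we have $\ep A\gg R^\ep$. Hence, by Young's inequality, the left-hand side of \eqref{key} is at least $\frac14X-CAZ$.

\emph{Step 4. The right-hand side.} Both $I_1$ and $I_2$ vanish if $h$ is replaced by $\rho$. Thus $|I_1|\lesssim AZ$, and $I_2=\iint V\cdot\partial_tK$ with $|V|\lesssim\varpi$. The continuity equation gives
\[
\partial_tK=-\nabla\Delta^{-1}\nabla\cdot j+K\Big[\int S\dv\Big]-L^{-1}K-K\Big[\int\Lambda\dv\Big].
\]
The two middle terms are bounded in $L^2$. The last term contributes $O(1)$ to $I_2$ by \eqref{free}, because $|V|^4\lesssim1+\rho$ implies $\|\Delta^{-1}\nabla\cdot V\|_\infty\lesssim L^{1/4}\|V\|_4\lesssim L$. Split $j$ according to whether $\rho\le4$ or $\rho>4$. By \eqref{Z} and \eqref{varpi},
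\[
|I_2|\lesssim1+R^{\frac14}\|\varpi\|_{L^2(\T\times\Omega)}+Z\|\varpi\|_{L^{1/\ep}(\T\times\Omega)}\lesssim Z^{1+\ep}\lesssim AZ .
\]
Next, $|b|+|h\partial_hb|\lesssim\sqrt A\,\chi(h)h^{\frac12+\ep}$. So the integrand of $I_3$ is $O(A^2|E|^2h+A^{-1}h\beta(h))$. By \eqref{free} and \eqref{rep}, $|I_3|\lesssim A^2Z+A^{-1}X$. Finally, $|\partial_hb|+|h\partial_h^2b|\lesssim\sqrt A\,\one_{h\ge3}$ and $\int F\one_{h\ge3}\dv\lesssim H$, so $|I_4|\lesssim\sqrt A\,R^{1/2}$.

Altogether $\frac14X\le CA^2Z+CA^{-1}X$. This gives $X\lesssim A^2Z$ for large $R$.
\end{proof}

We record some consequences. Let $m_*=\sup_tm$. By \eqref{mom} and $m\lesssim Y$, we have $|\frac{{\rm d}}{{\rm d}t}m^{3/2}|\lesssim(R^{1/2}+m_*^{1/2})Y$ and $\inf_tm\lesssim R^{\frac12+\delta}$. Hence, using \eqref{sp2} and \eqref{mom2},
\begin{equation}\label{cons}
m_*\lesssim R^{\frac23+\delta},\qquad\sup_t\|K^\flat\|_\infty\lesssim R^{\frac29+\delta},\qquad\sum_{i=0}^2\int_\T\|N_i\|_1\dt\lesssim R^{\frac34+\delta}.
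\end{equation}

\begin{lem}\label{Lfield}
We have $\iint|K[\mu]|^2\lesssim R^{\frac{23}{24}+2\delta}$.
\end{lem}

\begin{proof}
Choose an even function $a$ on $\Omega$, smooth away from $0$, such that $a(x)=|x|$ for $|x|\le L/4$, $|\nabla a|\lesssim1$ and $\nabla^2a\ge-CL^{-1}I$. By \eqref{mom} and \eqref{mom2},
\begin{align*}
\frac{{\rm d}}{{\rm d}t}\int_\Omega J\cdot(\nabla a*\mu)
={}&\frac12\int(v-v_*)\cdot\nabla^2a(x-y)(v-v_*)\,G(x,v)G(y,v_*)\,{\rm d}x\,{\rm d}y\dv\dv_*\\
&+\int_\Omega\Theta[\mu]:(\nabla^2a*\mu)+\int_\Omega\big\{N_2\cdot(\nabla a*\mu)+J\cdot(\nabla a*N_0)\big\}.
\end{align*}
The first term on the right is at least $-CR^2/L$. By \eqref{sp1}, $\|J\|_1\lesssim\min\{Y,(Rm_*)^{1/2}\}$, so $\|J\|_1\|N_0\|_1\lesssim(Rm_*)^{1/2}Y$. Thus, by \eqref{cons}, the time integral of the last term is $O(R^{\frac{17}{12}+2\delta})$.

By \eqref{IK}, the middle term is the integral against $\frac12\mu(x)\mu(y)\mu(x')$ of
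\[
|g'(|x-y|)|\,\frac{x-y}{|x-y|}\cdot\big(\nabla a(x-x')-\nabla a(y-x')\big).
\]
This expression is always at least $-C/(L|x-y|)$, which costs $O(R^{8/3}/L)=O(1)$. Suppose that $[x,y]$ is the longest side of the triangle $xyx'$ and $|x-y|\le L/8$. Then the expression equals $(\cos\alpha_x+\cos\alpha_y)/(4\pi|x-y|^2)$, where $\alpha_x,\alpha_y$ are the angles at $x,y$. Moreover $\cos\alpha_x+\cos\alpha_y\ge1$, since both cosines are nonnegative and $|x-y|=|x-x'|\cos\alpha_x+|y-x'|\cos\alpha_y$. By symmetry, the middle term therefore controls the integral of $({\rm diam})^{-2}$ over all triangles of diameter at most $L/8$. Put
\[
\theta_r(x)=\frac1r\int_{|y-x|<r}\mu(y)\,{\rm d}y,\qquad\mathcal W=\int_0^{R^2}\iint\mu\,\theta_r^2\,\frac{{\rm d}r}r .
\]
Integrating over a period and using Fubini's theorem, we conclude that $\mathcal W\lesssim R^{\frac{17}{12}+2\delta}$.

By \eqref{IK2} and $m\lesssim R$,
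\[
\iint|K[\mu]|^2\lesssim1+\int_0^{R^2}\iint\mu\,\theta_r\,\frac{{\rm d}r}r .
\]
The range $r\ge R^{-9}$ contributes at most $C(\mathcal W\log R\iint\mu)^{1/2}\lesssim R^{\frac{23}{24}+2\delta}$. For $r<R^{-9}$ we use $\theta_r\le R^{-1}\theta_r^2+R\,\theta_r^{1/6}$. The H\"older and Young inequalities give $\int_\Omega\mu\,\theta_r^{1/6}\lesssim r^{1/3}\int_\Omega\mu^{7/6}$. By Lemma \ref{L76}, this range contributes $O(R^{-1}\mathcal W+1)$.
\end{proof}

\subsection{Estimates of the bounded part}

\begin{lem}\label{Lflat}
We have $\iint\big(|K^\flat|^2+|\rho^\flat-1|^2\big)\lesssim R^{\frac{35}{36}+2\delta}$.
\end{lem}

\begin{proof}
Subtract \eqref{mom} from the mass and momentum equations for $F$. With $\Pi=P^\flat-\rho^\flat I$, we get
\begin{align*}
&\partial_t\rho^\flat+\nabla\cdot j^\flat=L^{-1}(1-\rho^\flat)+N_0',\\
&\partial_tj^\flat+\nabla\rho^\flat+\Div\Pi=\rho^\flat(E+K[\mu]+K^\flat)-(1+L^{-1})j^\flat+N_1',
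\end{align*}
where $N_0',N_1'$ obey the bound in \eqref{mom}. Multiplying the second equation by $K^\flat$ gives
\[
\iint\big(|\nabla\cdot K^\flat|^2+\rho^\flat|K^\flat|^2\big)
=-\iint\Big\{j^\flat\cdot\partial_tK^\flat+\Pi:\nabla K^\flat+\big(\rho^\flat(E+K[\mu])-(1+L^{-1})j^\flat+N_1'\big)\cdot K^\flat\Big\}.
\]
The density $\rho^\flat$ is bounded and has mean $1+O(L^{-2})$. By Lemma \ref{PL}, the left-hand side controls $\iint(|\nabla K^\flat|^2+|K^\flat|^2)$. Also $\partial_tK^\flat=-\nabla\Delta^{-1}\nabla\cdot j^\flat-L^{-1}K^\flat+K[N_0']$. Young's inequality and \eqref{sp1} now yield
\[
\iint\big(|K^\flat|^2+|\rho^\flat-1|^2\big)\lesssim\int_\T\Big(Y+\|K[\mu]\|_2^2+\|N_1'\|_1\|K^\flat\|_\infty+\|N_0'\|_1\|\Delta^{-1}\nabla\cdot j^\flat\|_\infty\Big)\dt .
\]
The first two terms are covered by Lemmas \ref{Lmass} and \ref{Lfield}. As in \eqref{cons}, the third is $O(R^{\frac34+\frac29+2\delta})=O(R^{\frac{35}{36}+2\delta})$. By \eqref{GN} and \eqref{sp1}, $\|\Delta^{-1}\nabla\cdot j^\flat\|_\infty\lesssim\min\{Y,R\}^{1/3}$. So the fourth term is at most $C\int_\T(R^{1/2}Y^{5/6}+R^{1/3}Y)\dt\lesssim R^{\frac{11}{12}+\delta}$.
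\end{proof}

\subsection{Proof of Proposition \ref{apriori}}
By \eqref{v3}, $H\lesssim D+\rho^{1+\ep}\one_{\rho>4}+|\rho^\flat-1|^2+\mu$. Since $2\delta<1/72$, Lemmas \ref{Lmass}--\ref{Lflat} give $\int_\T\CH\dt\lesssim R^{71/72}$. By the first bound in \eqref{free} and periodicity, $\sup_t\CH\le CR^{71/72}$. This is at most $R/2$ for large $R$.\qed

\section{Existence of time-periodic solutions to the VPFP system}\label{s4}

\subsection{Solutions of the approximate problem}
Mollify $E$ and $S$, and cut them off at $|x|=L/4$ and $|v|=L$. This gives smooth data on $\T\times\Omega$ which converge to $E,S$ in $L^2_{\rm loc}$ as $L\to\infty$. They satisfy \eqref{hyp} with a majorant of norm at most $C\|\zeta\|$. We keep the names $E,S$ for them, and fix the corresponding $R$ from Proposition \ref{apriori}.

\begin{lem}\label{Lex}
For $L\ge R^4$, problem \eqref{app} has a regular solution with $\sup_t\CH\le R$. If the data do not depend on $t$, the solution can be chosen independent of $t$.
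\end{lem}

\begin{proof}
Let $\CB=\CL-v\cdot\nabla$ and $\|f\|_w=\sup|f|/w$. The kernel of $e^{t\CB}$ on $\R^6$ is a Gaussian centred at $(x'+(1-e^{-t})v',e^{-t}v')$, whose covariance is comparable to ${\rm diag}(t^3I,tI)$ for $t\le1$; see \cite{Bou}. Hence, for all multi-indices $a,b,c$,
\begin{equation}\label{ker}
|\partial_x^a\partial_v^be^{t\CB}\partial_v^cf|\lesssim t^{-\frac12(3|a|+|b|+|c|)}\|f\|_w\,w(e^tv),\qquad0<t\le1 .
\end{equation}
Also $|e^{t\CB}f|\le\|f\|_we^{t\CL}w\lesssim\|f\|_ww$ for all $t\ge0$. Let $\mathcal X$ be the space of continuous functions on $\T\times\Omega\times\R^3$ with finite norm $\|\cdot\|_w$, and put
\[
\mathcal Uf(t)=\int_0^\infty e^{-s/L}e^{s\CB}f(t-s)\,{\rm d}s .
\]
The operators $\mathcal U$ and $\mathcal U\nabla_v$ are compact on $\mathcal X$. Indeed, small and large $s$ contribute little in norm, and \eqref{ker} and the Arzel\`a-Ascoli theorem apply to the rest. We consider the equation
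\begin{equation}\label{fix}
F=M+\mathcal U\Big[\tau S-\nabla_v\cdot\big((\tau E+\tau'K[\rho])F\big)-\tau'\Lambda(F)\Big]
\end{equation}
along the polygonal path $(\tau,\tau')\colon(0,0)\to(0,1)\to(1,1)$. At the final point it is \eqref{app}.

Every solution $F\in\mathcal X$ of \eqref{fix} is smooth with rapidly decaying derivatives, by the usual bootstrap. Namely, by \eqref{ker} each substitution into \eqref{fix} gains a quarter of a derivative in $x$. Once $F$ is smooth in $x$, each substitution gains half a derivative in $v$. Time derivatives then follow from the equation.

Periodic solutions obey a comparison principle: if $c\ge0$ and
\[
\big(\partial_t-\CB+(\tau E+\tau'K)\cdot\nabla_v+L^{-1}+c\big)f\le0,
\]
then integrating the inequality for $f_+$ gives $f\le0$. A small multiple of $M^2$ is a subsolution, thanks to the term $M/L$. So $F$ is regular. If $\tau'=1$, then $aw$ is a supersolution for $a\ge n+C(1+\|K\|_\infty)$, and $\Lambda$ is nondecreasing in $F$. If moreover $\sup_t\CH\le R$, then \eqref{GN} gives $\|F\|_w\le n+C(1+R^{1/5}\|F\|_w^{3/5})$. Thus $\|F\|_w<R'$ for some $R'=R'(R,L)$, which we take larger than $\|M\|_w$.

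Let $U\subset\mathcal X$ be the bounded open set where $\sup_t\CH<R$ and $\|F\|_w<R'$; here the entropy is evaluated at $F_+$. For $\tau'=1$ there is no solution on $\partial U$, by the above and Proposition \ref{apriori}. For $\tau=0$, multiply the equation by $\log h+\tau'\phi$ as in \eqref{fid} and use \eqref{sign}. This gives $\iint\int(F-M)\log h\dv\le0$, so $M$ is the only solution in $\overline U$. The Leray-Schauder degree on $U$ is therefore constant along the path, and it equals $1$ at $(0,0)$. For stationary data we argue in the subspace of functions independent of $t$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
From now on constants may depend on $R$. Let $(F_L,K_L)$ be the solutions given by Lemma \ref{Lex}, viewed on $(-L/2,L/2)^3$. By Lemmas \ref{Lfree} and \ref{L76}, they satisfy \eqref{mainbd} uniformly in $L$, and $\Sigma\to S$ in $L^1_{\rm loc}(\T\times\R^3;L^1_v)$. In particular, $\nabla_v\sqrt{F_L}$ is bounded in $L^2_{\rm loc}$.

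Choose smooth functions $\beta_k$ with $\beta_k(r)=r$ for $r\le e^k$, $0\le\beta_k'\le1$, $\beta_k'=0$ for $r\ge e^{2k}$, and $r|\beta_k''(r)|\le C/k$. For fixed $k$, the function $\beta_k(F_L)$ satisfies \eqref{ren} with $\Sigma$ in place of $S$. Lemma \ref{avg} and the bound on $\nabla_v\beta_k(F_L)$ show that it is relatively compact in $L^1_{\rm loc}$. Along a subsequence, $F_L\to F$ almost everywhere. By the entropy bound, the convergence also holds in $L^1_{\rm loc}(\T\times\R^3;L^1(\jv\dv))$. We may assume that $K_L\rightharpoonup K$ in $L^2_{\rm loc}$. The field equations and the continuity equation pass to the limit, and \eqref{mainbd} follows by lower semicontinuity.

Since $\beta_k(F_L)$ converges strongly in $L^2_{\rm loc}$, the function $F^k=\beta_k(F)$ satisfies
\[
\big(\partial_t+v\cdot\nabla+(E+K-v)\cdot\nabla_v-\Delta_v\big)F^k=\beta_k'(F)(3F+S)+\nu_k .
\]
Here $\nu_k$ is a measure of total variation $O(1/k)$ on each compact set. The function $F^k$ is bounded and $\nabla_vF^k\in L^2_{\rm loc}$, so $(E+K-v)\cdot\nabla_vF^k\in L^1_{\rm loc}$. Mollify this equation in $(t,x,v)$, apply the chain rule with a given $\beta$, and remove the mollification. The only commutator is that of $v\cdot\nabla$, and it tends to zero in $L^1_{\rm loc}$ by Friedrichs' lemma. For large $k$ we have $\beta\circ\beta_k=\beta$. Thus \eqref{ren} holds up to a measure of local total variation $O(\|\beta'\|_\infty/k)$. Letting $k\to\infty$ completes the proof.\qed

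\section{Existence and regularity of stationary solutions to the VPFP system}\label{s5}

In this section the data are independent of $t$, we take $T=1$, and $F$ is the stationary solution of \eqref{app} given by Lemma \ref{Lex}. Since $R$ is fixed, $Y$, $\|K\|_2$, $\|K^\flat\|_2$ and $\|K^\flat\|_\infty$ are bounded, and $\phi\ge-C$. Choose $A_0\ge2$ with $Me^{4\omega}\le A_0w$, and put $G^0=(F-A_0w)_+$. Then $G=F$ wherever $G^0>0$, and so $G^0\le G$.

\begin{prop}\label{Preg}
For all $k\ge0$ and $1\le q<\infty$, both $\|\jv^kG^0\|_{L^q(\Omega\times\R^3)}$ and $\|K\|_\infty$ are bounded uniformly in $L$.
\end{prop}

\begin{proof}
For $\kappa\ge\kappa_0:=A_0$ let $G_\kappa=(F-\kappa)_+\le G^0$. Denote its density and second moment by $\mu_\kappa$ and $Q_\kappa$. Let $\CE=\frac12|v|^2+\phi+C$, with $C$ chosen so that $\CE\ge1+\frac12|v|^2$. This function is annihilated by $v\cdot\nabla+K\cdot\nabla_v$. In this proof, integrals with no domain or differential are over $\Omega\times\R^3$. Put
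\[
y_\kappa=\|G_\kappa\|_{L^{3/2}(\Omega\times\R^3)}+\|\mu_\kappa\|_{3/2},\qquad m_\kappa=\int\CE G_\kappa .
\]
By Kato's inequality, each of $\widetilde G=G_\kappa$ and $\widetilde G=G^0$ satisfies
\begin{equation}\label{kato}
v\cdot\nabla\widetilde G+(E+K)\cdot\nabla_v\widetilde G-\CL\widetilde G=f-\nu
\end{equation}
with a measure $\nu\ge0$. For $G_\kappa$ we can take $f=C\kappa\one_{F>\kappa}$. For $G^0$ we can take $f=C(\one_{|v|\le C}+|K|)\,w\,\one_{G^0>0}$, because $\CL w\le(C-|v|)w$ and $|\nabla_vw|\le w$.

\emph{Step 1. The critical estimate.} For $\gamma=\gamma(v)\ge0$ and $\eta>0$,
\begin{equation}\label{nash}
\int\gamma^{\frac32}\dv+\Big(\int\gamma\dv\Big)^{\frac32}\le\eta\int|\nabla_v\gamma^{\frac34}|^2\dv+C_\eta\Big(\det\int v\otimes v\,\gamma\dv\Big)^{\frac12}.
\end{equation}
To see this, we use two inequalities. The Gagliardo-Nirenberg inequality bounds the first term by $\eta\int|\nabla_v\gamma^{3/4}|^2\dv+C_\eta(\int\gamma\dv)^{3/2}$. The interpolation $\int\gamma\dv\lesssim\|\gamma\|_{L^{3/2}}^{2/3}(\int|v|^2\gamma\dv)^{1/3}$, optimized over volume-preserving linear changes of $v$, bounds the second term by $C\|\gamma\|_{L^{3/2}}(\det\int v\otimes v\gamma\dv)^{1/6}$. Young's inequality gives \eqref{nash}.

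Testing \eqref{kato} with $G_\kappa^{1/2}$ gives $\int|\nabla_vG_\kappa^{3/4}|^2\lesssim\int G_\kappa^{3/2}+\kappa^{3/2}|\{F>\kappa\}|$. By \eqref{nash}, for every $\eta>0$,
\begin{equation}\label{y1}
y_\kappa\le\eta\,\kappa\,|\{F>\kappa\}|^{\frac23}+C_\eta\|(\det Q_\kappa)^{\frac13}\|_{3/2}.
\end{equation}
Lemma \ref{CI} with $d=3$ and \eqref{mom2} give $\|(\det Q)^{1/3}\|_{3/2}\le C$. Since $Q_{\kappa_0}\le Q$, we obtain $y_\kappa\le y_{\kappa_0}\le C$. Moreover,
\[
\mu-\mu_{\kappa_0}=\int\min\{G,\kappa_0\}\dv\lesssim({\rm tr}\,Q)^{3/5}.
\]
So $\mu$ is bounded in $L^1\cap L^{3/2}$. It follows that $K$ is bounded in $L^2\cap L^3$, and $\phi$ in $L^q$ for $6\le q<\infty$.

\emph{Step 2. Velocity moments.} For an integer $k\ge1$,
\[
\big(\Delta_v+(E-v)\cdot\nabla_v\big)\CE^k\le k\CE^{k-1}\big(C_k-\tfrac12|v|^2\big)\le-\tfrac12\CE^k+C_k(1+|\phi|)^k .
\]
Also $\int w\one_{G^0>0}\dv\le\mu$, and hence $\int\jv^{2k}w\one_{G^0>0}\dv\le C_k\mu^{1/2}$. Testing \eqref{kato} for $G^0$ with $\CE^k$ and using Step 1, we get
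\begin{equation}\label{moments}
\int\CE^kG^0\le C_k\int_\Omega(1+|\phi|)^k\big(\mu+|K|\mu^{\frac12}\big)\le C_k .
\end{equation}
Now $\int\min\{G,1\}\dv$ is at most $\mu$, and at most $C+C(\int|v|^9G^0\dv)^{1/4}$. So it is bounded in $L^1\cap L^4$. Since $K[\cdot]$ maps $L^1\cap L^4$ to $L^\infty$,
\begin{equation}\label{low}
\|K[\mu-\mu_\kappa]\|_\infty\lesssim\kappa .
\end{equation}

\emph{Step 3. Iteration over the levels.} Let $\kappa\ge4\kappa_0$ and $\kappa_0\le\kappa'\le\kappa$. Testing \eqref{kato} for $G_\kappa$ with $\CE$ shows that $\int\CE f+\int\CE\,{\rm d}\nu\lesssim m_{\kappa/2}$. Multiplying \eqref{kato} by $v$ then gives $\|\Div Q_\kappa-\mu_\kappa K\|_1\lesssim m_{\kappa/2}$. We split
\[
K=\big(K^\flat+K[\mu-\mu_{\kappa'}]\big)+K[\mu_{\kappa'}-\mu_\kappa]+K[\mu_\kappa].
\]
The first part is $O(\kappa')$ by \eqref{low}. The second has $L^3$ norm $O(\|\mu_{\kappa'}-\mu_\kappa\|_{3/2})$. For the third we use Lemma \ref{stress}, noting that $\|\Theta[\mu_\kappa]\|_1\lesssim\|\mu_\kappa\|_{6/5}^2\le\|\mu_\kappa\|_1\|\mu_\kappa\|_{3/2}\lesssim m_\kappa$. Lemma \ref{CI}, applied to $Q_\kappa+\Theta[\mu_\kappa]$, yields
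\[
\|(\det Q_\kappa)^{\frac13}\|_{3/2}\lesssim\|\mu_{\kappa'}-\mu_\kappa\|_{3/2}\,y_\kappa+\kappa'm_{\kappa/2}.
\]
To estimate $m_{\kappa/2}$, split at $\CE=\kappa^{1/4}$. From $G_{\kappa/2}\le2\kappa^{-1/2}G_{\kappa/4}^{3/2}$, $y_{\kappa/4}\le C$ and \eqref{moments}, we get $m_{\kappa/2}\le C\kappa^{-1/4}y_{\kappa/4}+C_k\kappa^{-k}$. Also $\kappa|\{F>\kappa\}|^{2/3}\le2y_{\kappa/4}$. Thus \eqref{y1} gives, for all $\eta>0$ and $k\ge1$,
\begin{equation}\label{y2}
y_\kappa\le\eta\,y_{\kappa/4}+C_\eta\|\mu_{\kappa'}-\mu_\kappa\|_{3/2}\,y_\kappa+C_{\eta,k}\,\kappa'\big(\kappa^{-\frac14}y_{\kappa/4}+\kappa^{-k}\big).
\end{equation}

First let $\kappa_{i+1}=\kappa_i^8$. The functions $\mu_{\kappa_i}-\mu_{\kappa_{i+1}}$ are nonnegative and their sum is at most $\mu_{\kappa_0}$. Hence $\sum_i\|\mu_{\kappa_i}-\mu_{\kappa_{i+1}}\|_{3/2}^{3/2}\le C$. For each $N$, some $i\in[N,2N]$ therefore has $\|\mu_{\kappa_i}-\mu_{\kappa_{i+1}}\|_{3/2}\lesssim N^{-2/3}$. Using \eqref{y2} with $(\kappa',\kappa)=(\kappa_i,\kappa_{i+1})$, we obtain
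\[
y_{\kappa_{2N+1}}\le C\eta+C_\eta\big(N^{-\frac23}+\kappa_N^{-1}\big).
\]
So $y_\kappa\to0$ as $\kappa\to\infty$, uniformly in $L$.

Now fix $k$ and $\eta=4^{-k-2}$. Choose $\kappa'$, independently of $L$, with $C_\eta y_{\kappa'}\le1/2$. For all large $\kappa$, \eqref{y2} becomes $y_\kappa\le4^{-k-1}y_{\kappa/4}+C_k\kappa^{-k}$. Iterating gives $y_\kappa\le C_k\kappa^{-k}$. Hence $G^0$ is bounded in $L^q$ for every $q<\infty$. By \eqref{moments} and the Cauchy-Schwarz inequality, so is $\jv^kG^0$. Then $\mu$ is bounded in $L^1\cap L^4$, and $K=K^\flat+K[\mu]$ is bounded in $L^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $L\to\infty$ as in Section \ref{s4}. By Proposition \ref{Preg}, the limit satisfies $K\in L^\infty$ and $F\le A_0w+G^0$, with $\jv^kG^0\in L^q(\R^6)$ for all $k$ and all finite $q$. It solves \eqref{vpfp} in the sense of tempered distributions. Testing with solutions of the adjoint equation for $\CB$ gives
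\begin{equation}\label{duh}
F=e^{\CB}F+\int_0^1e^{s\CB}\Big(S-\nabla_v\cdot\big((E+K)F\big)\Big){\rm d}s .
\end{equation}
By the form of the kernel, $e^{s\CB}\nabla_v$ maps $L^q$ to $L^\infty$ with norm $O(s^{-\frac12-\frac6q})$ for $s\le1$ and $q\le\infty$. The same holds with the weight $\jv^k$ on both sides. Taking $q>12$, we see that $\jv^kF$ is bounded. A second use of \eqref{duh} shows that $\jv^kF$ is H\"older continuous. So is $\rho$, and $K\in C_b^1$ by the Schauder estimates. Uniform continuity, the decay in $v$ and $\CH<\infty$ give the limits as $|x|\to\infty$.

If all derivatives of $E$ and $S$ are bounded, those of $S$ decay rapidly in $v$ by interpolation with \eqref{hyp}. The bootstrap in the proof of Lemma \ref{Lex}, applied to \eqref{duh} with polynomial weights, then shows that $F$ and $K$ are smooth.
\end{proof}

\end{document}
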